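# Planar Eulerian orientations with arbitrary vertex degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elvey Price and Guttmann gave functional equations and polynomial-time algorithms for counting general and 4-valent planar Eulerian orientations. Both problems have since been solved and refined. We give a functional equation with an independent weight for every vertex degree, together with weights for clockwise and counterclockwise faces. It yields a polynomial-time algorithm for every set of allowed degrees, and it also counts height functions on maps of every genus. We also give a closed form for general Eulerian orientations counted by edges, vertices, clockwise faces and counterclockwise faces.

## 1. Introduction

An *Eulerian orientation* is a planar map with directed edges in which every vertex has equal in-degree and out-degree. It is *rooted* by marking an edge.

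### Previous results

The enumeration problem was posed in [1]. Elvey Price and Guttmann [2] characterised the generating functions of general and of 4-valent orientations by functional equations, and deduced polynomial-time algorithms. The best later results are as follows.

- Bousquet-Mélou and Elvey Price [3] solved both problems and proved the asymptotics conjectured in [2].
- Elvey Price and Zinn-Justin [5], correcting and completing work of Kostov [4], solved the 4-valent case with a weight on alternating vertices.
- Bousquet-Mélou and Elvey Price [6] found closed forms for general orientations by edges and vertices, and for 4-valent orientations by vertices and clockwise faces. They also characterised a three-variable 4-valent series containing all these cases.
- Albenque, Duchi and Schabanel [7] gave a tree bijection for the 4-valent case.

These solutions all go through 4-valent maps. To my knowledge, no polynomial-time enumeration was known for any other regular degree greater than 4.

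### Definitions

Let $\mathsf G$ be the generating function of rooted Eulerian orientations with weight

- $g_k$ per vertex of degree $2k$;
- $u$ per face whose boundary is directed clockwise;
- $\bar u$ per face whose boundary is directed counterclockwise;
- $t$ per other face.

A *labelled map* is a map on a closed oriented surface whose vertices carry integers differing by $\pm1$ along each edge. Give it weight $g_k$ per face of degree $2k$, $u$ per local minimum, $\bar u$ per local maximum, and $t$ per other vertex. Let $\widehat{\mathsf G}$ count labelled maps of all genera with a marked edge whose ends are labelled $0$ and $1$.

By duality [2, 6], $\mathsf G$ is the genus-zero part of $\widehat{\mathsf G}$. Write $g^{\mathbf n}=\prod g_k^{n_k}$ and $|\mathbf n|=\sum kn_k$. By Euler's formula, the genus-$h$ part of $[g^{\mathbf n}]\widehat{\mathsf G}$ is its homogeneous part of degree $\sum(k-1)n_k+2-2h$ in $u,\bar u,t$.

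### New results

Put
$$\beta=u+\bar u-t,\qquad f(x)=1+\frac\beta x-\sum_{k\ge1}g_kx^{k-1},\qquad \nabla=\partial_x+f(x).$$
Consider a series $\ell(x,p)=1+\sum_{1\le j\le k}\ell_{k,j}x^{-k}p^{-j}$. Expanding in the elementary symmetric functions of $1/p$ and $1/q$ defines series $P_{ij}$ by
$$\ell(x,p)\,\ell(x,q)=\sum_{0\le i\le j}P_{ij}(x)\,\frac{(p+q)^i}{(pq)^j}.$$

**Theorem 1 (all degrees, all genera).** There is a unique such series $\ell$, with coefficients in $\mathbb Q[u,\bar u,t][[g_1,g_2,\dots]]$, satisfying $\ell_{k,k}=(-1)^kk!\binom uk\binom{\bar u}k$ and
$$[x^{-k}]\sum_{i=0}^j\nabla^iP_{ij}(x)=0\qquad(1\le j<k).\tag{1}$$
Moreover,
$$\widehat{\mathsf G}=-\partial_t\ell_{2,1}-u\bar u .$$
Consequently, given $n$ and any set $D\subseteq\{2,4,\dots,2n\}$, the number of rooted planar Eulerian orientations with $n$ edges and all degrees in $D$ can be computed in time polynomial in $n$. The same holds with the numbers of vertices, clockwise faces and counterclockwise faces prescribed.

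For example, take $g_1=0$, and put $A=u^2+\bar u^2+t^2$ and $B=u\bar u+ut+\bar ut$. Then (1) gives
$$-\ell_{2,1}=u\bar ut\,\bigl[1+g_2(u+\bar u+t)+g_2^2(2A+5B+1)+g_3(A+3B+1)+\cdots\bigr].$$
At $\bar u=t=1$ we get $[g_2]\mathsf G=u(u+3)$ and $[g_2^2]\mathsf G=u(u+6)(2u+3)$, in agreement with [6].

The planar series has an equation of its own. Put $r=p+q-1$ and $\epsilon=1/(pq)$. For $\sigma(x,p)=\sum_{1\le j\le k}\sigma_{k,j}x^{-k}p^{-j}$, define the formal critical value
$$\Theta=\operatorname*{crit}_x\Bigl[\beta\log\frac{rx}\beta-rx+\beta-\sum_k\frac{g_kx^k}k+\sigma(x,p)+\sigma(x,q)\Bigr].$$
To interpret this, substitute $x=\beta\xi/r$. The bracket becomes $\beta(\log\xi-\xi+1)$ plus a power series in $r$ and the $g_k/r^k$. That series has no constant term, and its coefficients lie in $\mathbb Q(u,\bar u,t)[\epsilon,\xi^{\pm1}]$. We evaluate the bracket at its unique critical point $\xi=1+\cdots$.

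**Theorem 2 (planar equation).** There is a unique $\sigma$ such that
$$\sigma_{k,k}=-\frac1{k^2}\sum_{i=1}^k\binom ki\binom k{i-1}u^i\bar u^{k+1-i}$$
and $\Theta$ contains no monomial $g^{\mathbf n}r^k\epsilon^j$ with $k>j$. Moreover, $\mathsf G=-\partial_t\sigma_{2,1}-u\bar u$.

Finally, set every $g_k$ equal to $v$. An orientation with $n$ edges then has total degree $n+2$ in $u,\bar u,v,t$.

**Theorem 3 (closed form).** Put $a=\bar u-u$, $b=v-u$ and $s=\bar u+v-u-t$. For $r=1,2$, let
$$\Phi_r(E)=\sum_{\substack{n,i,j,k\ge0\\ n+i\ge r,\ n+j\ge r}}\frac{(M-1)!}{n!\,i!\,j!\,k!}\binom{M+n+i-r-1}{M-1}\binom{M+n+j-r-1}{M-1}E^na^ib^j(-s)^k,$$
where $M=n+i+j+k$. Let $E$ be the unique power series without constant term satisfying $\Phi_1(E)=u$. Then
$$\mathsf G\big|_{g_k=v}=\Phi_2(E)-\frac{u^2}2=u\bar uv\,\bigl(1+2t+u+\bar u+v+\cdots\bigr).$$
This series is symmetric in $u,\bar u,v$. Thus, in a uniform rooted Eulerian orientation with $n$ edges, the numbers of vertices, clockwise faces and counterclockwise faces are exchangeable.

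At $u=\bar u=v=t$, Theorem 3 is the formula of [3]. The series of [6, Theorem 1.1] is the case $u=\bar u=t$.

I do not obtain asymptotics or a closed form for arbitrary degree weights, and I do not weight alternating vertices. In positive genus, $\widehat{\mathsf G}$ counts height functions, which correspond to only some Eulerian orientations.

### Method

We encode labelled maps by a chain of random matrices and prove a loop equation for it. When $u$ and $-\bar u$ are positive integers, this equation becomes finite-dimensional and implies (1). Polynomial interpolation then gives (1) in general.

Several ideas are borrowed. Lemma 4 is the Bouttier–Fusy–Guitter bijection [8] written with permutations. The slowly varying parameter in Lemma 5 is inspired by Spohn's work on the scalar Toda chain [9]. The vector fields in Lemma 5 and Proposition 6 are matrix versions of a relativistic Toda flow and of a squared-eigenfunction symmetry. The group-algebra elements of Section 4 come from the Gaudin model [10]. Section 6 uses the classical reduction of matrix chains to free fermions.

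Auxiliary letters are local to each section.

## 2. A chain of Wishart matrices

Let $u=N$ be a positive integer. A *Wishart matrix of parameter $c$* is an $N\times N$ matrix $X$ of indeterminates, with the formal expectation
$$\mathbb E\,e^{\operatorname{tr}AX}=\det(1-A)^{-c}.$$
Parameters add under independent sums. Expanding the determinant gives Wick's formula
$$\mathbb E\prod_{i=1}^kX_{a_ib_i}=\sum_{\pi\in\mathfrak S_k}c^{\operatorname{cyc}\pi}\prod_i\mathbf 1[b_i=a_{\pi(i)}].\tag{2}$$
Let $\delta$ be a derivation with $\delta X=AX+XA'$, where $A,A'$ have polynomial entries. For every polynomial $O$,
$$\mathbb E\Bigl[\delta O+O\Bigl(\sum_{i,j}\frac{\partial(\delta X)_{ij}}{\partial X_{ij}}+(c-N)\operatorname{tr}(A+A')-\operatorname{tr}\delta X\Bigr)\Bigr]=0.\tag{3}$$
For large real $c$, this is integration by parts against $\det(X)^{c-N}e^{-\operatorname{tr}X}$ on positive Hermitian matrices. The identity is polynomial in $c$, so it holds for all $c$.

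Let $X_n,Y_n$ ($n\ge0$) be independent Wishart matrices of parameters $t_n$ and $\bar u-t_n$. Except in the proof of Lemma 5, we will take all $t_n=t$.

To a closed walk with steps $\pm1$, associate the trace of the following product over its up-steps. An up-step to height $n$ contributes $X_n+Y_n$ if the next step is down, and $X_n$ otherwise.

**Lemma 4.** The expectation of a product of such traces is a sum over all gluings of the walks, as faces, into a possibly disconnected labelled map. The weight is $N$ per local minimum, $\bar u$ per local maximum, and $t_n$ per other vertex of label $n$.

*Proof.* Let $\varphi$ send each step to the next step of its walk. A gluing is an involution $\iota$ pairing each up-step with a down-step between the same two heights. Its vertices are the cycles of $\kappa=\iota\varphi$, each step being assigned to its endpoint. Let $\varphi',\kappa'$ be the first-return maps of $\varphi,\kappa$ to the up-steps.

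The map $\iota\mapsto\kappa'$ is a bijection onto the height-preserving permutations of up-steps. Indeed, suppose $\iota$ is known above height $n$. Turning around vertices of label $n$ then defines a bijection from up-steps to $n$ onto down-steps from $n$. At height $n$, $\kappa'$ is this bijection followed by $\iota$. So we can reconstruct $\iota$ from the top down.

By (2), the permutation $\kappa'$ contributes $N^{\operatorname{cyc}(\kappa'\varphi'^{-1})}$ times a factor for each of its cycles. These cycles are the vertices that are not local minima. A cycle can always use $X_n$, giving $t_n$. It can use $Y_n$ exactly when the vertex is a local maximum, and its total factor is then $\bar u$.

It remains to show that $\operatorname{cyc}(\kappa'\varphi'^{-1})$ counts local minima. Consider the radial map, which joins each face to its corners. Its faces are the cycles of $\kappa\varphi^{-1}=\iota$, that is, the edges of the glued map. Passing to $\kappa',\varphi'$ deletes the radial edge at the end of each down-step $d$.

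For each such $d$, draw an arrow from the edge containing $d$ to the edge containing $\varphi d$. Every edge has one outgoing arrow, and height never increases along an arrow. Hence each component of this directed graph has exactly one cycle, and these cycles are the circuits around local minima. The deletions merge each component into a single face, the last deletion removing a pendant edge at the minimum. ∎

Fix $L$, put $S_{L+1}=0$, and define
$$S_n(w)=Y_n+X_n\bigl(1-wS_{n+1}(w)\bigr)^{-1},\qquad \mathcal U(S)=-\sum_kg_k[w^k]\operatorname{tr}\log\bigl(1-wS(w)\bigr).$$
The series $wS_n$ lists walks from $n-1$, starting upwards and stopped at their first return. So $\mathcal U(S_n)$ lists faces of minimum label $n-1$, with their weights and symmetry factors. Put
$$Z_L=\mathbb E\,e^{\sum_{n=1}^L\mathcal U(S_n)},\qquad \langle O\rangle_L=Z_L^{-1}\,\mathbb E\bigl[O\,e^{\sum_{n=1}^L\mathcal U(S_n)}\bigr].$$
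By Lemma 4, $\log Z_L$ counts connected labelled maps with labels in $[0,L]$, weighted by $1/|\mathrm{Aut}|$.

Write $S(w)=S_0(w)=\sum_km_kw^k$, and let $O$ be a polynomial in the entries of the $m_k$. Only diagrams connected to $O$ contribute to $\langle O\rangle_L$. Hence each $g$-coefficient is eventually constant in $L$. Call the limit $\langle O\rangle$.

Removing the first level of the chain gives
$$\Lambda\,\langle O(S)\rangle=\Bigl\langle e^{\mathcal U(T)}\,\mathbb E_{X,Y}\,O\bigl(Y+X(1-wT)^{-1}\bigr)\Bigr\rangle_T .\tag{4}$$
Here $X,Y$ have parameters $t,\bar u-t$, the series $T$ is an independent copy of $S$, and $\Lambda=\lim Z_L/Z_{L-1}$. Since $\log\Lambda$ counts unrooted labelled maps up to a shift of labels,
$$\widehat{\mathsf G}=\sum_kkg_k\,\partial_{g_k}\log\Lambda.\tag{5}$$

**Lemma 5.** $\partial_t\langle\operatorname{tr}m_1\rangle=u\bar u+\widehat{\mathsf G}$.

*Proof.* Consider levels $1,\dots,L$ with arbitrary $t_n$, except that $t_0=t_L=0$ and $X_0=X_L=0$. Define
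$$\delta X_n=X_n(X_{n+1}+Y_{n+1})-(X_{n-1}+Y_n)X_n,\qquad \delta Y_n=Y_nX_n-X_{n-1}Y_n .$$
Let $U,D$ be the block matrices whose nonzero blocks are $U_{n,n+1}=X_n$ and $D_{n+1,n}=1$. Put $M=U+\operatorname{diag}(Y_n)$. Taking Schur complements gives
$$\prod_{n=1}^L\det(1-wS_n)=\det(1-D-wM).$$
With $A=U-\operatorname{diag}(X_{n-1})$ and $A'=U-\operatorname{diag}(X_n)$, we have
$$A(1-D)=(1-D)A',\qquad \delta M=AM-MA',\qquad \operatorname{Tr}A=\operatorname{Tr}A'.$$
So $\delta$ kills this determinant. It therefore kills both $\sum\mathcal U(S_n)$ and $\sum\operatorname{tr}(X_n+Y_n)$. Summing (3) over all the matrices gives
$$\sum_{n=1}^L(t_{n-1}-t_n)\,e_n=0,\qquad e_n=\langle\operatorname{tr}(X_n+Y_n)\rangle_L .$$

The series $e_n$ counts maps with a marked digon labelled $n-1,n$. The single-edge map contributes $u\bar u$. In any other map the digon collapses to a marked edge.

Truncate to $|\mathbf n|\le K$. For $K<n<L-K$, $e_n$ is then a fixed polynomial in $t_{n-K},\dots,t_{n+K}$. It equals $u\bar u+\widehat{\mathsf G}$ when these parameters all equal $t$.

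Now take $t$ real. Let $t_n=t$ for $1\le n\le L/3$, let $t_n$ decrease linearly to $0$ on $[L/3,2L/3]$, and let it be $0$ afterwards. As $L\to\infty$, the sum over the middle range is a Riemann sum, so
$$t\,\langle\operatorname{tr}(X_1+Y_1)\rangle=\int_0^t(u\bar u+\widehat{\mathsf G})\,dt .$$
In the original chain, $m_1=X_0(X_1+Y_1)$ and $\mathbb EX_0=t\cdot 1$. So the left side is $\langle\operatorname{tr}m_1\rangle$. ∎

## 3. The loop equation

Let $z$ be a new variable and $s=S(z)$. For constant matrices $A,B$, define derivations by
$$D_AS(w)=AS(w),\qquad V_BS(w)=\frac{w\,(S(w)-s)B(S(w)-s)}{w-z}-sBs .$$
Put
$$\Xi(S)=s^2-\beta s-\frac{s-m_0}z+\sum_kg_k[w^k]\frac{w\,(S(w)-s)}{w-z}.$$

**Proposition 6.** For every polynomial $O$ in the entries of the $m_k$,
$$\langle D_AO+O\operatorname{tr}A(\bar u-m_0)\rangle=0,\tag{6}$$
$$\langle V_BO+O\operatorname{tr}B\,\Xi(S)\rangle=0.\tag{7}$$

*Proof.* Equation (6) is (3) for $\delta X_0=AX_0$ and $\delta Y_0=AY_0$.

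We prove (7) modulo $z^k$ by induction on $k$, the case $k=0$ being empty. Use (4), with the notation
$$G=(1-wT(w))^{-1},\quad \tau=T(z),\quad\gamma=(1-z\tau)^{-1},\quad \hat s=X\gamma,\quad C=\gamma B\hat s .$$
Thus $S=Y+XG$ and $s=Y+\hat s$. Define a derivation by
$$\delta X=-XC,\qquad \delta Y=\hat sB\hat s-sBs=-\hat sBY-YBs,\qquad \delta T=zV_CT+CT .$$
Here $V_C=\sum C_{ij}V_{E_{ij}}$, where the $E_{ij}$ are the matrix units.

*Action on $S$.* Put $\Delta=wT-z\tau=\gamma^{-1}-G^{-1}$. Then $S-s=XG\Delta\gamma=\hat s\Delta G$. Direct expansion gives $\Delta C\Delta/(w-z)=zV_CT+wTCT$. Hence
$$\delta T=\frac{\Delta C\Delta}{w-z}+G^{-1}CT,\qquad \delta G=\frac{wG\Delta C\Delta G}{w-z}+C(G-1).$$
Since $XC=\hat sB\hat s$, it follows that $\delta S=V_BS$.

*Action on $\mathcal U$.* Using $\Delta G\Delta=\Delta G\gamma^{-1}-\Delta$, we get
$$\delta\operatorname{tr}\log G=w\operatorname{tr}(G\,\delta T)=\frac w{w-z}\bigl[\operatorname{tr}B(S-s)-z\operatorname{tr}C(T-\tau)\bigr].$$
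So $\delta\,\mathcal U(T)$ plus the $g$-terms of $z\operatorname{tr}C\,\Xi(T)$ equals the $g$-terms of $\operatorname{tr}B\,\Xi(S)$.

*Integration by parts.* Let $F=e^{\mathcal U(T)}O(S)$. Apply (3) to $F$ in $X$ and in $Y$. In the variable $T$, apply (6) and $z$ times (7), with matrix $E_{ij}$ and test function $C_{ij}F$, and sum over $i,j$. Because of the factor $z$, the induction hypothesis makes this valid modulo $z^{k+1}$.

We find that $\delta F+FW$ has expectation zero modulo $z^{k+1}$, where $W$ collects the multipliers. Put $b=\operatorname{tr}Bs$, $\hat b=\operatorname{tr}B\hat s$ and $c=\operatorname{tr}C$. Apart from the $g$-terms already treated, $W$ has four parts.

1. The variable $X$ gives $-tc-\hat b\operatorname{tr}\gamma+\operatorname{tr}(\hat sB\hat s)$.
2. The variable $Y$ gives $-\beta b+(2N-\beta)\hat b+\operatorname{tr}Bs^2-\operatorname{tr}(\hat sB\hat s)$.
3. The multipliers in (6) and (7) give
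$$\operatorname{tr}C(z\tau^2-\tau-\beta z\tau+\bar u)=-\operatorname{tr}B\frac{s-m_0}z-\beta(c-\hat b)+\bar uc .$$
4. Differentiating the $C_{ij}$ gives $N(c-\hat b)+\hat b(\operatorname{tr}\gamma-N)$. This uses $(zV_E+D_E)\gamma=E(\gamma-1)$ and $\sum_{i,j}(PE_{ij}Q)_{ij}=\operatorname{tr}P\operatorname{tr}Q$.

Since $\beta=N+\bar u-t$, all terms containing $c$ or $\hat b$ cancel. Thus $W+\delta\,\mathcal U(T)=\operatorname{tr}B\,\Xi(S)$. By (4), equation (7) holds modulo $z^{k+1}$. ∎

We will use the coefficient of $z^j$ in (7). For $F=\sum F_k\lambda^k\in\mathrm{Mat}_N[\lambda]$, put $\mu(F)=\sum\operatorname{tr}F_km_k$. Then
$$\bigl\langle O\,\mu(B\lambda^{j+1}f(\lambda))\bigr\rangle=\Bigl\langle O\sum_{a+b=j}\operatorname{tr}Bm_am_b\Bigr\rangle+\bigl\langle[z^j]V_BO\bigr\rangle .\tag{8}$$
Expanding the definition of $V_B$ gives
$$[z^j]V_Bm_k=-\sum_{a,b}c_{ab}\,m_aBm_b,\qquad \sum_{a,b}c_{ab}\lambda^a\lambda'^b=\frac{\lambda^{j+1}\lambda'^k-\lambda'^{j+1}\lambda^k}{\lambda-\lambda'}.\tag{9}$$

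## 4. Proof of Theorem 1

Put $\Sigma(x)=\sum_km_kx^{-k-1}$ and define
$$\ell(x,p)=\bigl\langle\det(1-\Sigma(x)/p)\bigr\rangle=\Bigl\langle\exp\Bigl(-\sum_j\frac{\operatorname{tr}\Sigma(x)^j}{jp^j}\Bigr)\Bigr\rangle.\tag{10}$$
By Lemma 4, each $[g^{\mathbf n}]\ell_{k,j}$ is a polynomial in $u=N$, $\bar u$ and $t$. The matrix $m_0$ is Wishart of parameter $\bar u$, so (2) gives the stated value of $\ell_{k,k}$. Lemma 5 gives the formula for $\widehat{\mathsf G}$.

By polynomiality, it suffices to prove (1) when $\bar u=-n$, with $n$ a positive integer, and only finitely many $g_k$ are present. Put $d=Nn$.

### Step 1: moments of degree above $d$ vanish

Consider a monomial in the entries of $m_{k_1},\dots,m_{k_r}$, with $r>d$ factors. If all $k_i=0$, its expectation vanishes, because $\langle e^{\operatorname{tr}Am_0}\rangle=\det(1-A)^n$ has degree $d$.

Otherwise, (8) and (9) express its expectation through monomials with at least $r$ factors. Each of these has a smaller index sum or carries an extra factor $g_k$. Induction on the order in $g$, then on the index sum, shows that the expectation vanishes.

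### Step 2: a functional in $d$ variables

Define a linear functional on $\mathrm{Mat}_N^{\otimes d}[\lambda_1,\dots,\lambda_d]$ by
$$\phi\bigl(F_1(\lambda_1)\otimes\dots\otimes F_d(\lambda_d)\bigr)=\frac{(-1)^d}{d!}\langle\mu(F_1)\cdots\mu(F_d)\rangle .$$
It is invariant under simultaneous permutations of the variables and tensor factors. We also regard permutations as elements of $\mathrm{Mat}_N^{\otimes d}$.

If $O$ is homogeneous of degree $r$, then (6) with $A=1$ gives $\langle O\operatorname{tr}m_0\rangle=(r-d)\langle O\rangle$. Hence, for $0\le r\le d$,
$$\langle\mu(F_1)\cdots\mu(F_r)\rangle=(-1)^r\frac{d!}{(d-r)!}\,\phi(F_1\otimes\dots\otimes F_r\otimes1\otimes\dots\otimes1).\tag{11}$$
In particular, $\phi(1)=1$.

Apply (8) with $O$ of degree $d-1$. The first term on the right vanishes by Step 1. By (9), for every scalar polynomial $h$ and every $M\in\mathrm{Mat}_N^{\otimes d}$,
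$$\phi\bigl(\lambda_1f(\lambda_1)\,h\,M\bigr)=-\sum_{i=2}^d\phi\bigl(\partial_{1i}(\lambda_1h)\,M\cdot(1\,i)\bigr).\tag{12}$$
Here $\partial_{1i}h=(h-h^{(1\,i)})/(\lambda_1-\lambda_i)$ is the divided difference.

We claim that, for every symmetric scalar polynomial $e$,
$$\phi(eF)=\phi(e)\,\phi(F)\quad\text{for all }F.\tag{13}$$
The functional $\phi_e(F)=\phi(eF)-\phi(e)\phi(F)$ is invariant and satisfies (12).

Put $\Psi(P)=\phi(eP^{\otimes d})$. By (6) and Step 1, the derivative of $\Psi$ in the direction $PA$ is $n\operatorname{tr}(A)\Psi(P)$. So $\Psi(P)=\phi(e)(\det P)^n$. Thus $\phi_e$ vanishes on symmetric tensors, and by invariance on all of $\mathrm{Mat}_N^{\otimes d}$.

Equation (12) now gives $\phi_e=0$, by induction on the order in $g$ and then on the degree in $\lambda$. This proves (13).

### Step 3: the functional is supported on distinct points

Over an algebraic closure of the fraction field of $\mathbb Q[t][[g]]$, factor
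$$Q(x)=\phi\Bigl(\prod_i(x-\lambda_i)\Bigr)=\prod_{i=1}^d(x-a_i).$$
We show that the $a_i$ are distinct and nonzero. It suffices to check this at $g=0$ for large real $t$.

There, using (11) and averaging over $X_1+Y_1$,
$$Q(x)=x^d\langle e^{\operatorname{tr}m_1/x}\rangle=\mathbb E\det(x-X_0)^n .$$
As $t\to\infty$, the matrix $(X_0-t)/\sqrt t$ converges in moments to a GUE matrix. By the formula for moments of its characteristic polynomial [11], $t^{-d/2}Q(t+x\sqrt t)$ tends to a nonzero multiple of the Hermite Wronskian $\operatorname{Wr}(He_N,\dots,He_{N+n-1})$.

This is a generalised Hermite polynomial [12]. Its zeros are known to be simple, and we recall the argument. Put $\tau_k=\det\bigl(He_{N+n-1}^{(i+j)}\bigr)_{0\le i,j<k}$, so the Wronskian is proportional to $\tau_n$. Sylvester's identity gives
$$\tau_n\tau_n''-(\tau_n')^2=\tau_{n-1}\tau_{n+1}.$$
By the Darboux–Crum transformation [13], each of $e^{\mp x^2/4}\tau_{n\pm1}/\tau_n$ solves an equation
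$$\psi''=\bigl(x^2/4-2(\log\tau_n)''+\text{const}\bigr)\psi .$$
At a zero of $\tau_n$ of order $k\ge1$, the orders $\nu_\pm$ of these two functions therefore satisfy $\nu_\pm(\nu_\pm-1)=2k$ and $\nu_++\nu_-=-2$. Distinct solutions of the first equation sum to $1$. Hence $\nu_\pm=-1$ and $k=1$.

So for large $t$ the $a_i$ are distinct, and they are nonzero because $a_i=t+O(\sqrt t)$.

By (13), $\phi$ vanishes on the ideal generated by the $e(\lambda)-e(a)$, with $e$ symmetric. The quotient of the polynomial ring by this ideal has dimension $d!$. So it is the ideal of the $d!$ distinct permutations of $a=(a_1,\dots,a_d)$.

Choose a polynomial $h_a$ equal to $1$ at $a$ and $0$ at the other permutations. Put $\varrho(M)=d!\,\phi(h_aM)$. Then
$$\phi(F)=\varrho(F(a))\quad\text{for every invariant }F .\tag{14}$$
On the orbit of $a$ we have $\partial_{1i}(\lambda_1h_a)=\frac{a_1}{a_1-a_i}(h_a+h_a^{(1\,i)})$. Take $h=h_a$ in (12), use invariance, and divide by $a_1$. This gives
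$$\varrho(HM+MH)=-f(a_1)\,\varrho(M),\qquad H=\sum_{i=2}^d\frac{(1\,i)}{a_1-a_i}.\tag{15}$$

### Step 4: the poles of $\ell$

For $I\subseteq\{1,\dots,d\}$, let $\alpha_I=\sum_{\pi\in\mathfrak S_I}\operatorname{sgn}(\pi)\pi$. The $r$th elementary symmetric function of the eigenvalues of $\Sigma$ is $\operatorname{Tr}(\alpha_{\{1,\dots,r\}}\Sigma^{\otimes r})/r!$. So (11) and (14) give $\ell=\varrho(\hat\ell)$, where
$$\hat\ell=\sum_Ip^{-|I|}\,\alpha_I\prod_{i\in I}\frac1{x-a_i}.$$

Put $c_j=1/(a_1-a_j)$ and $c_J=\prod_{j\in J}c_j$ for $J\subseteq\{2,\dots,d\}$. Then $\hat\ell=\hat\rho/(x-a_1)+\hat\ell_1+O(x-a_1)$, where
$$\hat\rho=\sum_Jp^{-|J|-1}c_J\,\alpha_{J\cup1},\qquad \hat\ell_1=\sum_Jp^{-|J|}c_J\Bigl(\alpha_J-\frac1p\sum_{j\in J}c_j\,\alpha_{J\cup1}\Bigr).$$
For $j\in J$ we have $(1\,j)\alpha_{J\cup1}=-\alpha_{J\cup1}$. Decomposing $\mathfrak S_{J\cup1}$ into cosets of $\mathfrak S_J$ gives
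$$\alpha_J=\alpha_{J\cup1}+\sum_{j\in J}(1\,j)\,\alpha_{(J\setminus j)\cup1}.$$
These two identities give $\hat\ell_1=(p+H)\hat\rho$. Applying the anti-automorphism $\pi\mapsto\pi^{-1}$ gives also $\hat\ell_1=\hat\rho\,(p+H)$.

Average the two expressions and apply (15). The numbering of the roots was arbitrary, so for every $i$,
$$\ell(x,p)=\rho_i(p)\Bigl[\frac1{x-a_i}+p-\frac{f(a_i)}2\Bigr]+O(x-a_i).\tag{16}$$
Here $\rho_i(p)$ is a polynomial in $1/p$ without constant term.

### Step 5: the equation

Put $A(x)=\sum_i\rho_i(p)\rho_i(q)/(x-a_i)$. Since $\ell(\infty,p)=1$, equation (16) and partial fractions give
$$\ell(x,p)\ell(x,q)+(\nabla-p-q)A=1+\sum_i\rho_i(p)\rho_i(q)\,\frac{f(x)-f(a_i)}{x-a_i}.$$
Fix $j\ge1$. Apply the linear map that sends $F(x)(p+q)^i(pq)^{-j'}$ to $\nabla^iF$ if $j'=j$, and to $0$ otherwise. It kills $(\nabla-p-q)A$, so the left side becomes $\sum_i\nabla^iP_{ij}$.

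On the right, each product $\rho(p)\rho(q)$ involves only terms $(p+q)^i(pq)^{-j'}$ with $i\le j'-1$. Each divided difference of $f$ is a Laurent polynomial with at most a simple pole at $0$. Each application of $\nabla$ raises the pole order by at most one. The result is therefore a Laurent polynomial with a pole of order at most $j$. This proves (1).

### Step 6: uniqueness and complexity

Let $\pi_i(\epsilon)$ be $p^{-i}+q^{-i}$ written in terms of $\epsilon=1/(pq)$ when $p+q=1$. It is a monic integer polynomial of degree $i$ without constant term.

The coefficient of $g^{\mathbf n}$ in (1) equals
$$[\epsilon^j]\sum_{i=1}^k\bigl([g^{\mathbf n}]\ell_{k,i}\bigr)\,\pi_i(\epsilon)$$
plus terms involving only coefficients $[g^{\mathbf n'}]\ell_{k',i}$ with $k'+|\mathbf n'|<k+|\mathbf n|$. Since $\ell_{k,k}$ is given, the equations for $j=1,\dots,k-1$ form a unitriangular system. This proves uniqueness.

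For the algorithm, put $g_k=vz^k$ if $2k\in D$, and $g_k=0$ otherwise. We need the $O(n^3)$ coefficients $[z^i]\ell_{k,j}$ with $i+k\le n+2$. By Lemma 4, they are polynomials of degree $O(n)$ in $u,\bar u,t,v$. The recursion computes them with polynomially many ring operations, and divides only by the factorials in $\ell_{k,k}$.

The final counts are at most $n^{O(n)}$. Working modulo primes greater than $n+2$ and using the Chinese remainder theorem therefore takes polynomial time. The planar counts form the part of $[z^n]\widehat{\mathsf G}$ of total degree $n+2$. ∎

## 5. Proof of Theorem 2

Put $U(x)=\sum g_kx^k/k$. Define a linear map by
$$\mathcal I[x^k]=r^{-k}\,\frac{\Gamma(\beta+1+k)}{\Gamma(\beta+1)}\qquad(k\in\mathbb Z).$$
It kills the image of $\partial_x+\beta/x-r$. Hence $\mathcal I[e^{-U}\nabla F]=(p+q)\,\mathcal I[e^{-U}F]$, and
$$\mathcal I\bigl[e^{-U}\ell(x,p)\ell(x,q)\bigr]=\sum_j\epsilon^j\,\mathcal I\Bigl[e^{-U}\sum_i\nabla^iP_{ij}\Bigr].\tag{17}$$
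This is a power series in $r$ and the $g_k/r^k$ with constant term $1$. By (1), it contains only monomials $g^{\mathbf n}r^k\epsilon^j$ with $k\le j$. Such monomials are closed under multiplication, so the same holds for its logarithm.

Now replace $(u,\bar u,t,x)$ by $(u,\bar u,t,x)/\hbar$, and $g_k$ by $\hbar^{k-1}g_k$. By (10) and Lemma 4, $\log\ell$ counts connected labelled maps with $F\ge1$ special faces, coming from the traces of powers of $\Sigma$. By Euler's formula, such a map of genus $h$ acquires the factor $\hbar^{F-2+2h}$. Hence
$$\hbar\log\ell=\sigma+O(\hbar),$$
where $\sigma$ is the planar part of $\langle\operatorname{tr}\log(1-\Sigma/p)\rangle$.

The planar moments of the Wishart matrix $m_0$ are the Narayana polynomials, which gives the stated $\sigma_{k,k}$. The top-degree part of Lemma 5 gives the formula for $\mathsf G$.

After scaling, and with $x=\beta\xi/r$ and $\beta>0$, the map $\mathcal I$ is termwise expectation for the density proportional to $e^{\beta(\log\xi-\xi)/\hbar}$ on $\xi>0$. By Laplace's method, $\hbar$ times the logarithm of (17) tends coefficientwise to $\Theta$ as $\hbar\to0$. So $\Theta$ contains no monomial with $k>j$.

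For uniqueness, $[g^{\mathbf n}r^k]\Theta$ equals $\beta^{-k}\sum_i([g^{\mathbf n}]\sigma_{k,i})\pi_i(\epsilon)$ plus earlier terms. These involve only coefficients with smaller $|\mathbf n|$, or with the same $\mathbf n$ and smaller $k$. The triangular argument of Step 6 applies. ∎

## 6. Proof of Theorem 3

Put $g_k=vz^k$ and $u=N$. On conjugation-invariant functions of $S(z)$, equation (4) reads $\langle\mathcal TO\rangle=\Lambda\langle O\rangle$, where
$$(\mathcal TO)(\tau)=\det(1-z\tau)^{-v}\,\mathbb E\,O\bigl(Y+X(1-z\tau)^{-1}\bigr).$$
So any eigenfunction of $\mathcal T$ that equals $1$ at $z=0$ has eigenvalue $\Lambda$.

In this section, put
$$a=\bar u-N+1,\qquad b=v-N+1,\qquad c=\bar u-t .$$
The shifts by $1$ will disappear when we take top-degree parts.

### Reduction to one variable

For functions $\varphi_0,\dots,\varphi_{N-1}$ of $y$, let $[\varphi_j]$ be the function $\det(\varphi_j(y_i))/\det(y_i^j)$ of a matrix with eigenvalues $y_i$. Write $\partial=\partial_y$ and $\theta=y\partial$, and let $(x)_k$ be the rising factorial. Define
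$$\mathcal By^k=(a-c)_k\,y^k,\qquad (\mathcal M\varphi)(y)=(1-zy)^{-b}\varphi\Bigl(\frac1{1-zy}\Bigr).$$
We use three classical facts.

- Averaging over $Y$ applies $\det(1-\partial/\partial\tau)^{-c}$. By Harish-Chandra's radial-part formula [14], it sends $[\varphi_j]$ to $[(1-\partial)^{-c}\varphi_j]$.
- Schur functions satisfy $\mathbb E\,s_\lambda(XA)=s_\lambda(A)\prod_i(t-i+1)_{\lambda_i}$ [15]. So averaging over $X$ sends $[\varphi_j]$ to $[\mathcal B\varphi_j]/\prod_{j<N}(a-c)_j$.
- By Vandermonde's formula, $\det(1-z\tau)^{-v}[\varphi_j]((1-z\tau)^{-1})=z^{-\binom N2}[\mathcal M\varphi_j](\tau)$.

With $K=\mathcal M\mathcal B(1-\partial)^{-c}$, they give
$$\mathcal T[\varphi_j]=[K\varphi_j]\Big/\prod_{j<N}z^j(a-c)_j.\tag{18}$$

### A commuting operator

Let
$$H_{a,c}=\theta-(\theta+a)\partial+z(\theta-y)(\theta+b)+zc\,\theta .$$
We show that $H_{a,c}$ commutes with $K$, treating the three factors in turn.

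The chain rule gives
$$\partial\mathcal M=\mathcal M\,zy(\theta+b),\qquad \theta\mathcal M=\mathcal M(y-1)(\theta+b),$$
$$zy(\theta+b)\mathcal M=\mathcal M(y-1)(\theta+b-\partial).$$
Hence $H_{a,c}\mathcal M=\mathcal M\tilde H$, where
$$\tilde H=\theta-\partial+z(\theta-c)(\theta+b)-zy(\theta+b)(\theta+a-c).$$

Next, $\partial\mathcal B=\mathcal B(\theta+a-c)\partial$ and $y(\theta+a-c)\mathcal B=\mathcal By$. Hence $\tilde H\mathcal B=\mathcal B(H_{a-c,-c}-zbc)$.

Finally, with $\nu=y(1-\partial)$, we have
$$H_{a,c}=(\nu-a)\partial-z(\nu-c)\theta-zb\nu .$$
The conjugation $P\mapsto(1-\partial)^cP(1-\partial)^{-c}$ sends $\nu$ to $\nu-c$, and $(\nu+c)\theta$ to $(\nu-c)\theta$. So it sends $H_{a-c,-c}-zbc$ to $H_{a,c}$. This proves the commutation.

At $z=0$, the operator $H=H_{a,c}$ is triangular on polynomials, with simple eigenvalues $0,1,2,\dots$. Formal perturbation theory gives eigenvalues $E_j=j+O(z)$, eigenvectors $\varphi_j\in\mathbb Q[a,b,c,y][[z]]$, and eigenfunctionals $\varphi_j^*$. The last two are unique up to scalars. Normalise them so that $\varphi_j$ is monic of degree $j$ at $z=0$, and $\varphi_j^*(\varphi_j)=1$.

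By commutation, $K\varphi_j=\Lambda_j\varphi_j$ and $\varphi_j^*K=\Lambda_j\varphi_j^*$ for some scalars $\Lambda_j$. Since $[\varphi_j]=1+O(z)$, equation (18) gives
$$\Lambda=\prod_{j<N}\frac{\Lambda_j}{z^j(a-c)_j}.$$
Now $z\partial_zK=\theta K$ and $\partial_cH=z\theta$. Differentiating the eigenvalue equations gives
$$z\partial_z\log\Lambda_j=\varphi_j^*(\theta\varphi_j)=z^{-1}\partial_cE_j .$$
Therefore, by (5),
$$\widehat{\mathsf G}=\sum_{j=0}^{N-1}\bigl(z^{-1}\partial_cE_j-j\bigr).\tag{19}$$

### The eigenvalues

Let $\psi(\pi)=\sum_k\varphi_j^*(y^k)\pi^k/k!$ and $\eta=\psi'/\psi$. We view $\eta$ as a power series in $z$ whose coefficients are Laurent series in $\pi$. At $z=0$, $\psi$ has valuation $j$, so $[\pi^{-1}]\eta=j$.

Applying $\varphi_j^*$ to $He^{\pi y}$ gives, with $E=E_j$,
$$E+a\pi=\pi(1-\pi)(\eta-z\eta^2-z\eta')+z\eta\bigl((b+c+1)\pi-b\bigr).\tag{20}$$

For an indeterminate $E$, equation (20) determines $\eta$ order by order in $z$. The coefficient $[z^k]\eta$ has total degree at most $k+1$ in $E,a,b,c$, and $[\pi^{-1}]\eta=E+O(z)$. Inverting the relation $[\pi^{-1}]\eta=j$ shows that $[z^k]E_j$ is a polynomial of degree at most $k+1$ in $j,a,b,c$.

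The top-degree parts are obtained by deleting $\eta'$ from (20) and replacing $b+c+1$ by $s=b+c$. They are homogeneous, so we may put $z=1$. The resulting equation is
$$\eta=\frac{E/\pi+a+b\eta/\pi-s\eta}{(1-\eta)(1-\pi)}.\tag{21}$$
Write its right side as $P(\eta)$. Lagrange inversion gives
$$\frac{\eta^r}r=\sum_{M\ge1}\frac1M[y^{M-r}]P(y)^M .$$
Expanding by the multinomial theorem yields $[\pi^{-r}]\eta^r/r=\Phi_r(E)$. So the top-degree part $\mathcal E(j)$ of $E_j$ is defined by $\Phi_1(\mathcal E(j))=j$.

### The planar part

The planar part of $[z^k]\widehat{\mathsf G}$ is its part of degree $k+2$ in $u,\bar u,v,t$. Taking this part of (19) turns the sum into an integral:
$$\mathsf G=\int_0^u\bigl(\partial_s\mathcal E(j)-j\bigr)\,dj,$$
where now $a=\bar u-u$, $b=v-u$ and $s=\bar u+v-u-t$.

Differentiating (21) gives $\partial_s\eta=-\pi\eta\,\partial_E\eta$, so $\partial_s\Phi_1=-\partial_E\Phi_2$. Hence $\partial_s\mathcal E=\frac d{dj}\Phi_2(\mathcal E(j))$, and
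$$\mathsf G=\Phi_2(\mathcal E(u))-\Phi_2(\mathcal E(0))-u^2/2 .$$
For $j=0$, the series $\psi$ is invertible, so $\eta$ has no negative powers of $\pi$. The same holds for its top-degree part. Thus $\Phi_2(\mathcal E(0))=0$, which proves the formula.

The formula is symmetric in $\bar u$ and $v$. Reversing all edges shows that $\mathsf G$ is symmetric in $u$ and $\bar u$. These two transpositions generate all permutations of $u,\bar u,v$. ∎
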